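\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Ag}{\mathit{Ag}}
\newcommand{\up}[1]{{\uparrow}#1}
\newcommand{\view}{\mathrm{view}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Real}{\mathrm{Real}}
\newcommand{\Realfs}{\mathrm{Real}_{\mathrm{fs}}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{A Decidability Dichotomy for Multi-Agent Synthesis from Epistemic Safety Specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\paragraph{\textbf{Abstract.}}
Synthesis from temporal and epistemic specifications is decidable for one partially informed agent and undecidable in general for several. We locate the boundary exactly for safety. Fix an information order on the agents, the set of agents whose actions influence the environment, and a specification, which is either a regular safety language or a safety formula of positive multi-agent KLTL. We prove that realizability, with the environment model as input, is either decidable in elementary time or $\Pi^0_1$-complete. It is decidable exactly when finite-state strategies always suffice.

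The dividing line is a connectedness property. The team must be able to pass from any solution to any other by changing one agent at a time, together with the agents who see all that it sees. It follows that one simple incremental procedure solves every decidable problem of this kind.

\section{Introduction}

The \emph{synthesis} problem asks for an implementation that satisfies a given specification against every behaviour of its environment. For a reactive system with full information and a specification in LTL, it is decidable, and a finite-state implementation exists whenever any implementation does \cite{PR89}.

Components of real systems see only part of their environment, and their requirements often concern what they know. Van der Meyden and Vardi \cite{MV98} proved that synthesis remains decidable for one agent and specifications in KLTL, the extension of LTL by a knowledge operator. Bozianu, Dima and Filiot \cite{BDF14} gave and implemented a Safraless procedure for the positive fragment. It replaces knowledge subformulas by additional outputs and solves a sequence of safety games.

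\paragraph{Synthesis for several agents}
Logics of knowledge were designed for systems with several agents, and there synthesis is undecidable \cite{PR79,PR90,MV98}. Decidability is recovered when the agents are linearly ordered by information \cite{PR90,KV01}, also for positive epistemic formulas \cite{MW05}. Finkbeiner and Schewe \cite{FS05} characterized the architectures for which \emph{all} temporal specifications can be handled. Later work treats changing hierarchies \cite{BMB18} and unreliable links \cite{Bol26}.

These results leave open which specifications can be handled when the architecture is not one of the good ones. Some classes are known to help, such as local specifications \cite{MT01} and conjunctive fusion of local decisions \cite{RW92}. On the other hand, agreeing on a single bit is already undecidable \cite{BB15}, and so is fusion by exclusive or \cite{Yin26}. We know of no general criterion for temporal specifications.

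\paragraph{Homomorphism problems}
One-shot decentralized decisions can be viewed as homomorphisms into a finite structure \cite{RR22}. The work closest to ours is the theorem of Cuvelier and Morvan \cite{CM26}: for a fixed \emph{finite} target, the existence of a homomorphism from an automatic structure is decidable exactly when the target has finite duality, and exactly when regular homomorphisms suffice. Finite duality is in turn related to dismantling and to connectedness of solution spaces \cite{LLT07,BBDL21}. Reactive synthesis differs in three respects. Its target, the set of correct traces, is infinite. Its maps must be causal. Finally, some agents see what others see, so that the decidable side includes all hierarchical safety games.

\paragraph{Contributions}
We classify all multi-agent safety synthesis problems, for every information order and every choice of the agents that influence the environment. For a fixed specification, we show that the following are equivalent:
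\begin{itemize}
\item realizability is decidable;
\item realizability by finite-state strategies is decidable;
\item finite-state strategies suffice in every environment;
\item the specification satisfies an explicit connectedness condition.
\end{itemize}
In that case synthesis takes elementary time. Theorem~\ref{thm:main} proves this for regular safety languages, and Theorem~\ref{thm:kltl} for safety formulas of positive KLTL, with any nesting of the knowledge of different agents. Liveness and negated knowledge are not covered.

The main step is the construction of finite-state strategies. It adapts the greedy dismantling of finite spaces and structures \cite{Sto66,LLT07} to causal maps, and uses tree automata to perform infinitely many dismantling steps at once. Retractions of a different kind, acting on the histories of a given game, appear in \cite{BMR16}. Our lower bound follows the product construction of \cite{LT09,CM26}.

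\paragraph{Organization of the paper}
Section~\ref{sec:def} defines the problem and Section~\ref{sec:maps} introduces the tools. Section~\ref{sec:safety} treats specifications without knowledge, and Section~\ref{sec:kltl} adds knowledge. Section~\ref{sec:algo} draws algorithmic consequences and Section~\ref{sec:cases} applies the criterion. \emph{The longer proofs are given in the appendices.}

\section{Multi-Agent Realizability and Synthesis}\label{sec:def}

\paragraph{\textbf{Signature}}
A \emph{signature} consists of a set of agents $\Ag=\{1,\dots,n\}$, a partial order $\preceq$ on $\Ag$, a set $C\subseteq\Ag$, a finite set $L$ of labels, and nonempty finite sets $A_i$ of actions. The relation $j\preceq i$ means that $i$ sees all that $j$ sees. The environment reacts to the actions of the agents in $C$. The usual game setting is $C=\Ag$, and decentralized monitoring is $C=\emptyset$. We put $A=\prod_i A_i$ and $A_C=\prod_{i\in C}A_i$. An \emph{up-set} is an upward closed set of agents. It is \emph{principal} if it equals $\up i=\{j\mid i\preceq j\}$ for some $i$.

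\paragraph{\textbf{Environment Model}}
An \emph{environment model} $\M$ consists of
\begin{itemize}
\item a finite set $S$ of states, each \emph{preliminary} or \emph{ordinary}, and initial states $S_0\subseteq S$;
\item transitions $\Delta\subseteq S\times A_C\times S$ and a labelling $\tau:S\to L$;
\item surjective observation functions $o_i:S\to O_i$, such that $o_i(s)$ determines $o_j(s)$ whenever $j\preceq i$;
\item for each observation in $O_i$, a nonempty set of \emph{enabled} actions of agent $i$.
\end{itemize}
Preliminary states form an initial phase in which the agents only observe. Every observation reveals whether the state is preliminary. In a preliminary state each agent has exactly one enabled action, and no transition leads from an ordinary state to a preliminary one.

An \emph{execution} is a finite sequence $s_0a_0\dots s_ta_t$ where $s_0\in S_0$, each $a_k\in A$ is enabled at $s_k$, and $(s_k,a_k|_C,s_{k+1})\in\Delta$ for $k<t$. Its \emph{trace} is the sequence of the letters $(\tau(s_k),a_k)$ of its ordinary rounds.

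Unlike the models of \cite{BDF14}, ours may disable actions, may block, and may have a preliminary phase. Our positive results hold a fortiori without these features, but our lower bound uses them. Without a preliminary phase, a specification about the first round alone would be decidable merely by finite search. Remark~\ref{rem:prelim} gives a common case in which this phase can be dropped.

\paragraph{\textbf{Strategies}}
A \emph{strategy} $\sigma_i:O_i^+\to A_i$ chooses an action enabled at the last observation. It is \emph{finite-state} if a Mealy machine computes it. A \emph{profile} $\sigma$ has one strategy per agent. We write $\mathrm{exec}(\M,\sigma)$ for the set of executions in which all actions are chosen by $\sigma$.

\paragraph{\textbf{Specifications}}
A \emph{safety language} is a nonempty, prefix-closed, regular language $W\subseteq(L\times A)^*$. A profile is \emph{winning} for $W$ if all its executions have their traces in $W$. With a label that marks the end of a run, this also covers all regular requirements on finite runs.

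The \emph{safe $\mathit{KLTL}^+$ formulas} are given by
\[
\varphi::=\alpha\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\bigcirc\varphi\mid\varphi\,\mathcal W\,\varphi\mid K_i\varphi ,
\]
where $\alpha\subseteq L\times A$ tests the current letter. They are evaluated at an ordinary round $t$ of an execution in $\mathrm{exec}(\M,\sigma)$:
\begin{itemize}
\item $\bigcirc\psi$ holds if $t$ is the last round or $\psi$ holds at $t+1$;
\item $\psi\,\mathcal W\,\chi$ holds if, for each round $t'\ge t$, either $\psi$ holds at $t'$ or $\chi$ holds in $[t,t']$;
\item $K_i\psi$ holds if $\psi$ holds at round $t$ of every execution in $\mathrm{exec}(\M,\sigma)$ that gives $i$ the same observations in rounds $0,\dots,t$.
\end{itemize}
This is the synchronous perfect-recall semantics, read on finite prefixes. A profile is winning for $\varphi$ if $\varphi$ holds at the first ordinary round of each of its executions that has one.

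\begin{definition}
Let $\Phi$ be a safety language or a safe $\mathit{KLTL}^+$ formula. The problem $\Real(\Phi)$ asks whether a given model has a winning profile for $\Phi$. The problem $\Realfs(\Phi)$ asks whether it has a finite-state one.
\end{definition}

\begin{definition}\label{def:conn}
A safety language is \emph{connected} if the following holds in every model and for every up-set $F$. Any two winning profiles that coincide outside $F$ are joined by a finite sequence of winning profiles in which each step changes only strategies of agents in $\up i$, for a single $i\in F$.
\end{definition}

\begin{example}\label{ex:lamp}
Two incomparable agents each operate a switch, $C=\emptyset$, and the label $\ell$ says whether a lamp should be on. If the switches are wired in parallel, the specification is that always $\ell=a_1\vee a_2$. It is connected: to pass from $\sigma$ to $\sigma'$, the agents change one at a time to $\sigma_i\vee\sigma'_i$, and then one at a time to $\sigma'_i$. With staircase wiring, $\ell=a_1\oplus a_2$, it is not connected. Both agents can invert their decisions together, but neither can change a decision alone.
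\end{example}

\paragraph{\textbf{Removing Feedback}}
The environment can guess the actions to which it reacts. Given $W$, take the labels $L\times A_C$. Let $W^{\mathrm o}$ consist of the words $(\ell_0,g_0,a_0)\dots(\ell_t,g_t,a_t)$ that lie in $W$ once they are cut after the first round with $g_k\neq a_k|_C$, if there is one, and the guesses $g_k$ are erased. This is a safety language, for the signature with these labels and $C=\emptyset$.

\begin{lemma}\label{lem:open}
Models for $W$ and models for $W^{\mathrm o}$ can be translated into each other, in polynomial time, without changing the strategies or the winning profiles.
\end{lemma}
\begin{proof}
Given a model for $W$, take states $(s,g)$ labelled $(\tau(s),g)$, with a transition to $(s',g')$ when $(s,g,s')\in\Delta$. Given a model for $W^{\mathrm o}$, let the transitions from a state labelled $(\ell,g)$ be available on $g$ only. In both directions, at a preliminary state $g$ is the unique enabled tuple. Executions with feedback then correspond to executions without feedback, cut after the first wrong guess. \qed
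\end{proof}

\section{Distributed Maps and Automata}\label{sec:maps}

\paragraph{\textbf{Arenas and Reductions}}
Let $\Gamma$ be a finite alphabet with observation functions $o_i$, where $o_i$ determines $o_j$ for $j\preceq i$. An \emph{arena} is a nonempty prefix-closed language $Y\subseteq(\Gamma\times A)^*$, not necessarily regular. The \emph{$i$-view} of a letter is
\[
\view_i(\gamma,a)=\big(o_i(\gamma),(a_j)_{j\preceq i}\big),
\]
and views extend to words letter by letter. A safety language is an arena with $\Gamma=L$ and constant observations.

Let $F$ be an up-set. We write $w\equiv_Fw'$ if the words $w,w'$ differ at most in the actions of agents in $F$. An \emph{$F$-map} $h$ rewrites the actions of these agents: the action of $j\in F$ in round $t$ of $h(w)$ is a function $h_j$ of the $j$-view of $w$ up to and including round $t$. The $F$-maps are closed under composition. An agent outside an up-set $U$ sees no action of an agent in $U$, so
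\begin{equation}\label{eq:local}
w\equiv_Uw'\quad\Longrightarrow\quad h(w)\equiv_Uh(w').
\end{equation}
An $\Ag$-map with $h(w)\equiv_Fw$ for all $w\in Y$ coincides on $Y$ with an $F$-map.

Let $\End_F(Y)$ be the set of $F$-maps with $h(Y)\subseteq Y$. The arena $Y$ is \emph{$F$-rigid} if all of them are injective on $Y$. Since there are finitely many words of each length, they are then bijections of $Y$. An \emph{$F$-reduction} of $Y$ is a map $\rho\in\End_F(Y)$ such that $\rho(Y)$ is $F$-rigid.

\begin{lemma}\label{lem:compact}
\begin{enumerate}
\item Every arena has an $F$-reduction.
\item If $\alpha\in\End_F(Y)$ is injective on $Y$, some limit of powers of $\alpha$ lies in $\End_F(Y)$ and inverts $\alpha$ on $Y$.
\item If $\rho$ is an $F$-reduction, some $F$-map sends $Y$ to $\rho(Y)$ and fixes $\rho(Y)$ pointwise.
\end{enumerate}
\end{lemma}
\begin{proof}
The $F$-maps form a product of finite sets, hence a compact space, in which $\End_F(Y)$ is closed. By compactness, some $h\in\End_F(Y)$ lexicographically minimizes the numbers of words of lengths $1,2,\dots$ in $h(Y)$. For $\alpha\in\End_F(h(Y))$ we have $\alpha h(Y)\subseteq h(Y)$, hence equality. This proves (1). For (2), take a limit point of the maps $\alpha^{k!-1}$. For (3), compose $\rho$ with the inverse of its restriction to $\rho(Y)$. \qed
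\end{proof}

\paragraph{\textbf{Handovers}}
A \emph{mixer} $f$ takes two words with the same $\Gamma$-part and returns a third such word. The action of $j$ in round $t$ of $f(w,w')$ is a function of the $j$-views of $w$ and $w'$ up to and including round $t$.

\begin{definition}
A \emph{handover} of length $r$ for $Y$ and $F$ consists of mixers $f^0,\dots,f^r$ and agents $i_1,\dots,i_r\in F$ such that, for all $w\equiv_Fw'$ in $Y$, all the words $f^k(w,w')$ lie in $Y$ and
\[
w=f^0(w,w')\equiv_{\up{i_1}}f^1(w,w')\equiv_{\up{i_2}}\cdots\equiv_{\up{i_r}}f^r(w,w')=w'.
\]
The arena is \emph{$r$-connected on $F$} if it has a handover of length at most $r$ for every up-set contained in $F$.
\end{definition}

A principal up-set always has a handover of length one.

\paragraph{\textbf{Machines with a Signal}}
Our induction needs machines whose memory is finite except for what they can infer from a shared signal. Let $p:\Sigma\to P$ be a map between finite alphabets. A function $\xi:\Sigma^+\to\Lambda$ is \emph{$m$-bounded over $p$} if there are a set $Q$ of at most $m$ states, a state $q_\varepsilon$, and \emph{tables} $\delta_z:Q\times\Sigma\to Q\times\Lambda$ for $z\in P^+$, such that the recursion
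\[
(q_{wx},\xi(wx))=\delta_{p(wx)}(q_w,x)
\]
computes $\xi$. The table may depend on $z$ arbitrarily. If it does not depend on $z$, the machine is finite-state. A language is $m$-bounded if its characteristic function is.

A \emph{signal for $F$} is a map $p$ on $\Gamma\times A$ that ignores the actions of the agents in $F$ and is determined by $\view_j$ for each $j\in F$. It is preserved by $F$-maps and is a signal for every smaller up-set. An $F$-map is $m$-bounded over $p$ if its components are. The usual product and subset constructions apply table by table. Thus boundedness is preserved by composition, intersection, images under bounded $F$-maps, and projections that retain the signal.

\paragraph{\textbf{Automata on Infinite Trees}}
We use two classical facts. Alternating parity tree automata can be made nondeterministic, and their languages are closed under Boolean operations and projection, each at elementary cost \cite{Rab69,MS95}. The winner of a parity game, on a finite or infinite graph, has a positional winning strategy \cite{EJ91}. We regard functions on $V^+$ as labellings of the tree $V^*$, with a dummy label at the root.

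\begin{lemma}\label{lem:select}
Let $\theta:V^+\to\Lambda$ be $m$-bounded over $p$. If a nondeterministic parity tree automaton with $N$ states accepts $(\theta,\xi)$ for some labelling $\xi$, then it does so for a $\xi$ that is $m(|\Lambda|+1)N$-bounded over $p$, and finite-state if $\theta$ is.
\end{lemma}
\begin{proof}
Consider the game whose positions $(z,q,\lambda,s)$ record, for a node $v$, the word $z=p(v)$, the state and the output of the machine for $\theta$, and a state of the automaton. The first player picks a label $\xi(v)$ and a transition, and the second picks a direction. Priorities are those of $s$. Winning strategies of the first player correspond to labellings $\xi$ with accepting runs. A positional one yields a machine for $\xi$ with states $(q,\lambda,s)$. If the tables of $\theta$ are constant, omit $z$ from the positions. \qed
\end{proof}

An $F$-map is \emph{blind} if its components do not read any action of an agent in $F$. A blind $\Ag$-map chooses actions from observations alone, as a profile does.

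\begin{lemma}\label{lem:blind}
Let $Y$ and an $F$-reduction $\rho$ of $Y$ be $m$-bounded over a signal for $F$. If $\End_F(Y)$ contains a blind map, it contains one that is $m'$-bounded, with $m'$ elementary in $m$, and finite-state if $Y$ and $\rho$ are.
\end{lemma}
\begin{proof}
Let $s\in\End_F(Y)$ be blind. Then $\rho s$ is blind and belongs to $\End_F(\rho(Y))$. By rigidity it maps $\rho(Y)$ onto itself, so $\rho(Y)=\rho s(Y)$. For $j\in F$, project $\rho(Y)$ onto the actions of $j$ and the data that a blind component for $j$ may read. This bounded language is the graph of the $j$-th component of $\rho s$ on $Y$. A machine for $j$ follows the machine for this language and outputs the unique action that keeps the word in it, or any action if there is none. \qed
\end{proof}

\section{Safety Synthesis under Imperfect Information}\label{sec:safety}

In this section we classify safety languages. By Lemma~\ref{lem:open} we may take $C=\emptyset$ until Theorem~\ref{thm:main}.

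\paragraph{\textbf{Sketch of the Construction}}
We start from the arena of all correct executions and remove choices that the team does not need. One step is an $\up i$-reduction, which removes all that agent $i$ and the agents above it can give up without help from the others. Such a step does at least as much as a step of any handover. Hence a handover of length $r$ lets us reach a rigid arena in $r$ steps. If a solution exists, this arena is the graph of one.

The difficulty is to carry out each step with finite memory. When several incomparable agents lie above $i$, the step is itself a distributed synthesis problem. We solve it by induction, using the view of $i$ as a signal. Appendix~\ref{app:red} proves the following statement, in which the handovers need not be finite-state or even computable.

\begin{proposition}\label{prop:red}
Let $Y$ be $r$-connected on $F$ and $m$-bounded over a signal $p$ for $F$. Then $Y$ has an $F$-reduction that is $m'$-bounded over $p$, and finite-state if the machine for $Y$ is. Here $m'$ is a tower of exponentials in $m$ and the sizes of the alphabets, whose height depends only on $n$ and $r$.
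\end{proposition}

\paragraph{\textbf{Moves and Claims}}
For use in Section~\ref{sec:kltl}, we allow each action to be a pair of a \emph{move} and a \emph{claim}. Models read and restrict moves only. In an ordinary round every claim is available, and in a preliminary round the claim is a fixed default. Lemma~\ref{lem:open} is unaffected, with guesses ranging over moves.

A handover for $W$ is \emph{conservative} if each move of an agent in $f^k(w,w')$ is its move in the same round of $w$ or of $w'$. An \emph{adjustment} is a map in $\End_\Ag(W)$ that changes no move. We call $W$ \emph{reduced} if every adjustment is injective on $W$. The setting of Section~\ref{sec:def} is the case of a single possible claim, and there every $W$ is reduced.

\begin{proposition}\label{prop:upper}
Suppose $W$ has a conservative handover for every up-set. Then every model with a winning profile has a finite-state one, of size elementary in the size of the model.
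\end{proposition}
\begin{proof}
Take $\Gamma=S$, and let $Y$ consist of the empty word and the executions with trace in $W$. This is a regular arena. Apply the handovers of $W$ to the ordinary rounds, and leave the preliminary rounds unchanged. Actions remain enabled by conservativity, and transitions do not depend on actions. So $Y$ is $r$-connected on $\Ag$, with $r$ depending only on $W$.

A winning profile defines a blind map in $\End_\Ag(Y)$, and shows that every path from $S_0$ occurs in $Y$. Proposition~\ref{prop:red} and Lemma~\ref{lem:blind}, with a constant signal, give a finite-state blind map in $\End_\Ag(Y)$. This is a winning profile, once any disabled output on an impossible observation sequence is replaced by an enabled one. \qed
\end{proof}

For the converse, the environment proposes two correct ways of acting. Before doing so it gives the agents neighbouring configurations of a Turing machine. The initial configuration forces the first proposal, and an accepting configuration forces the second. Along an accepting computation, a winning profile has to perform a handover. The details are in Appendix~\ref{app:lower}.

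\begin{proposition}\label{prop:lower}
Suppose $W$ is reduced and has no conservative handover for some up-set. From a deterministic Turing machine $T$, run on empty input, one can compute a model that has a winning profile iff $T$ does not accept, and has a finite-state one if $T$ halts and rejects.
\end{proposition}

For a specification $\Phi$, consider the following properties.
\begin{itemize}
\item[(a)] $\Real(\Phi)$ is decidable.
\item[(b)] $\Realfs(\Phi)$ is decidable.
\item[(c)] Every model with a winning profile for $\Phi$ has a finite-state one.
\end{itemize}

\begin{corollary}\label{cor:dich}
For reduced $W$, each of (a), (b), (c) is equivalent to the existence of conservative handovers for all up-sets. If they exist, synthesis takes elementary time. Otherwise $\Real(W)$ is $\Pi^0_1$-complete.
\end{corollary}
\begin{proof}
Whether a given finite-state profile wins is an inclusion of regular languages, so $\Realfs(W)$ is recursively enumerable. By K\"onig's lemma, a winning profile exists iff for each $t$ some profile is correct for $t$ rounds. So $\Real(W)$ is in $\Pi^0_1$, and (c) implies (a) and (b).

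If the handovers exist, Proposition~\ref{prop:upper} gives (c), and we can try all profiles up to an elementary size. If they do not, Proposition~\ref{prop:lower} shows that $\Real(W)$ is $\Pi^0_1$-hard, so (a) and (c) fail. So does (b), because no algorithm separates accepting machines from rejecting ones. \qed
\end{proof}

\begin{lemma}\label{lem:conn}
A safety language without claims is connected iff it has a conservative handover for every up-set.
\end{lemma}
\begin{proof}
Suppose $W$ is connected and fix $F$. Consider the model that generates, letter by letter, all pairs $w\equiv_Fw'$ of words of $W$, with their common labels. Agent $j$ observes both $j$-views, and its two proposed actions are enabled. The profiles ``follow $w$'' and ``follow $w'$'' are winning and coincide outside $F$. A sequence joining them is a conservative handover.

Conversely, let $\sigma,\sigma'$ be winning and coincide outside $F$. Let $\sigma^k$ apply $f^k$ to the traces that $\sigma$ and $\sigma'$ produce along the current path. Each agent can compute its views of these traces. In preliminary rounds, and on observation sequences that cannot occur, let $\sigma^k$ agree with $\sigma$. These profiles are winning, $\sigma^0=\sigma$, and $\sigma^{k-1},\sigma^k$ coincide outside $\up{i_k}$. Finally, $\sigma^r$ differs from $\sigma'$ only on sequences that cannot occur, and the agents of $F$ can correct these one at a time. \qed
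\end{proof}

The translations of Lemma~\ref{lem:open} preserve (a), (b), (c) and connectedness. We obtain:

\begin{theorem}\label{thm:main}
For every signature and every safety language $W$, each of (a), (b), (c) holds iff $W$ is connected. If $W$ is connected, realizability can be decided, and a finite-state winning profile computed, in elementary time. Otherwise $\Real(W)$ is $\Pi^0_1$-complete.
\end{theorem}

\begin{remark}\label{rem:prelim}
Suppose some letter $x$ satisfies $xw\in W\Leftrightarrow w\in W$ for all $w$. This holds for every invariant $W=R^*$ with $R\ne\emptyset$. A preliminary state can then be simulated by an ordinary state that carries the label of $x$ and enables only the actions of $x$. The classification is therefore the same for models without a preliminary phase.
\end{remark}

\section{The Dichotomy for Safe Positive KLTL}\label{sec:kltl}

\paragraph{\textbf{Extended Actions}}
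As in \cite{MW05,BDF14}, we let the agents announce what they know. Given a formula $\varphi$, its actions become moves, and the claim of agent $i$ has one bit for each subformula $K_i\psi$. Write $\psi^\circ$ for $\psi$ with its outermost knowledge subformulas replaced by their bits. Let $W_\varphi$ consist of the empty word and the words in which
\begin{itemize}
\item $\varphi^\circ$ holds in the first round, and
\item $\psi^\circ$ holds in each round in which the bit of $K_i\psi$ is set.
\end{itemize}
Our knowledge-free formulas define regular languages and remain true when a word is shortened. Hence $W_\varphi$ is a safety language.

\begin{lemma}\label{lem:claims}
A profile is winning for $\varphi$ iff it can be extended by claims to a winning profile for $W_\varphi$. A finite-state winning profile has a finite-state extension.
\end{lemma}
\begin{proof}
Given a winning profile, let each agent claim exactly what it knows. This depends only on its observations and makes $\psi^\circ$ equivalent to $\psi$ on all executions. For a finite-state profile these claims are finite-state, by induction on nesting. Indeed, if the inner bits are finite-state, then the executions with a marked round at which $\psi^\circ$ fails form a regular language. So do the observation sequences of $i$ up to the mark, and these are the sequences at which $K_i\psi$ fails.

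Conversely, under a winning extension, $\psi^\circ$ implies $\psi$, by induction on $\psi$. The Boolean and temporal operators are monotone. If the bit of $K_i\psi$ is set, it is set in the same round of all executions that $i$ cannot distinguish from the current one. So $\psi^\circ$, and hence $\psi$, holds in all of them. \qed
\end{proof}

\paragraph{\textbf{Removing Superfluous Claims}}
Theorem~\ref{thm:main} cannot be applied to $W_\varphi$ directly. A claim that $\varphi$ does not need may obstruct a handover, although no model can force an agent to make it. We use Proposition~\ref{prop:red} a second time to discard such claims.

\begin{lemma}\label{lem:union}
For every up-set $F$, there are mixers that change no move and satisfy the conditions of a handover for $F$ on all pairs $w\equiv_Fw'$ in $W_\varphi^{\mathrm o}$ that have the same moves.
\end{lemma}
\begin{proof}
Number the knowledge subformulas so that inner ones come first. Let $w^k$ be $w$ with each of the first $k$ bits replaced, in all rounds, by the disjunction of its values in $w$ and $w'$. The first wrong guess is at the same place in all these words, and we consider the rounds up to it.

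The condition attached to a bit is monotone and involves only earlier bits. If a bit numbered at most $k$ is set in $w^k$, it is set in $w$ or in $w'$, and the earlier bits of $w^k$ dominate those of both. If a later bit is set, it is set in $w$, and $w^k$ dominates $w$. The formula $\varphi^\circ$ also remains true. Hence $w^k\in W_\varphi^{\mathrm o}$.

The step from $w^{k-1}$ to $w^k$ changes the claims of one agent. If that agent is outside $F$, it changes nothing and is omitted. The same sequence started from $w'$ ends in the same word. Concatenate the first sequence with the reverse of the second. \qed
\end{proof}

Regard $W_\varphi^{\mathrm o}$ as an arena in which the moves belong to $\Gamma$, agent $j$ observes the moves of the agents $i\preceq j$, and the actions are the claims. Its maps in $\End_\Ag$ are the adjustments. By Lemma~\ref{lem:union} and Proposition~\ref{prop:red}, it has a finite-state $\Ag$-reduction $\rho$. Thus $\widehat W_\varphi=\rho(W_\varphi^{\mathrm o})$ is a reduced safety language.

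A winning profile for $\widehat W_\varphi$ is winning for $W_\varphi^{\mathrm o}$. Conversely, composing a winning profile for $W_\varphi^{\mathrm o}$ with $\rho$ gives one for $\widehat W_\varphi$, and preserves being finite-state. With Lemmas~\ref{lem:open} and~\ref{lem:claims}, we get translations in both directions between models for $\varphi$ and for $\widehat W_\varphi$ that preserve both kinds of realizability. Corollary~\ref{cor:dich} now gives:

\begin{theorem}\label{thm:kltl}
For every signature and every safe $\mathit{KLTL}^+$ formula $\varphi$, each of (a), (b), (c) holds iff $\widehat W_\varphi$ has a conservative handover for every up-set. In that case synthesis takes elementary time. Otherwise $\Real(\varphi)$ is $\Pi^0_1$-complete.
\end{theorem}

\section{Incremental Algorithm}\label{sec:algo}

The tool of \cite{BDF14} raises a bound until it finds a solution. For several agents, bounded synthesis \cite{SF07} and bounded searches for counterexamples \cite{FT15} are semi-algorithms. Consider their simplest combination, applied to $W$ or to $W_\varphi$. For $b=1,2,\dots$:
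\begin{enumerate}
\item if a profile of machines with at most $b$ states is winning, return it;
\item if no profile is correct for the first $b$ rounds, answer ``unrealizable''.
\end{enumerate}
This procedure fails to terminate exactly on the models that have a winning profile but no finite-state one. By Theorems~\ref{thm:main} and~\ref{thm:kltl}:

\begin{corollary}
If any algorithm decides $\Real(\Phi)$ or $\Realfs(\Phi)$, then the incremental procedure terminates for $\Phi$ on every model and decides both.
\end{corollary}

The procedure does not need to know a handover. This matters, because the decidable specifications cannot in general be recognized (Appendix~\ref{app:meta}).

\begin{proposition}\label{prop:meta}
Connectedness is decidable for invariants $W=R^*$ with $C=\emptyset$. It is undecidable for safety languages, already for two agents and $C=\emptyset$.
\end{proposition}

\section{Case Studies}\label{sec:cases}

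\begin{example}[Hierarchies]
If $\preceq$ is linear, every nonempty up-set is principal, so every safety language is connected. Otherwise take incomparable agents $i,j$ with actions $0,1$, and require that they always agree. Let $F=\up i\cup\up j$. No set $\up k$ with $k\in F$ contains both $i$ and $j$, so no handover can change their common first action. The classical dividing line between hierarchies and forks \cite{PR90,FS05} thus reappears, for safety, as the question of whether \emph{all} specifications are connected.
\end{example}

\begin{example}[A Controller with Monitors]
Let agent $1$ be below all the others, let these be pairwise incomparable, and let $C=\{1\}$. Each monitor $i\ge2$ outputs an alarm bit. Let $W=W_1\cap\dots\cap W_n$, where the safety language $W_1$ is preserved by raising more alarms. For $i\ge 2$, the safety language $W_i$ involves only the labels and the agents $1$ and $i$. It is closed under the disjunction of two alarm sequences that come with the same labels and the same actions of agent $1$. For instance, the controller may have to run the plant so that no false alarm is raised and at least $k$ monitors report each fault within $d$ rounds.

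An up-set containing agent $1$ is principal. For any other up-set, the actions of agent $1$ are fixed and the handover of Example~\ref{ex:lamp} applies. So synthesis is decidable and finite-state strategies suffice.
\end{example}

\begin{example}[Controllers with Observers]
Let $1\prec\dots\prec m$ be controllers. Let all other agents lie above $m$, in any partial order, and have a single move. An up-set containing a controller is principal. For any other up-set $F$, words related by $\equiv_F$ have the same moves, and Lemma~\ref{lem:union} applies. By Proposition~\ref{prop:upper}, synthesis is decidable for \emph{every} safe $\mathit{KLTL}^+$ formula, however it nests the knowledge of incomparable observers.
\end{example}

\section{Conclusion}

For a fixed safety specification, multi-agent synthesis is decidable for exactly one reason: solutions can be transformed into each other by local changes. When they can, finite memory suffices and a simple incremental search is complete. When they cannot, the specification can encode arbitrary computations.

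We have not classified liveness specifications. Lemma~\ref{lem:compact} rests on compactness, which fails for them: an agent that must eventually stop, and does better the later it stops, has no best strategy. We leave open whether connectedness still characterizes decidability in that setting. Negated knowledge needs further ideas, since it causes undecidability even in hierarchies \cite{MW05}. It would also be useful to know whether the antichain techniques of \cite{BDF14} can compute reductions efficiently.

\appendix

\section{Construction of Bounded Reductions (Proof of Proposition~\ref{prop:red})}\label{app:red}

We use induction on $|F|$, for all alphabets, arenas and signals at once. For $F=\emptyset$ the identity is a reduction. Below, ``bounded'' means bounded by a number of the form stated in the proposition. This is justified because each construction has elementary cost and the number of constructions depends only on $n$ and $r$.

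\subsection{Up-Sets That Are Not Principal}

Let $f^0,\dots,f^r$ and $i_1,\dots,i_r$ be a handover for $Y$ and $F$, padded with repetitions if it is shorter than $r$. Each $\up{i_k}$ is a proper subset of $F$. Put $Y_0=Y$. Given $Y_{k-1}$, take by induction a bounded $\up{i_k}$-reduction $\rho_k$ of it, and put $Y_k=\rho_k(Y_{k-1})$.

The arena $Y_k$ is bounded. It is also $r$-connected on $F$: compose the mixers for $Y_{k-1}$ with the map of Lemma~\ref{lem:compact}(3), and use \eqref{eq:local}. So the construction can continue. The map $\rho_r\cdots\rho_1$ is bounded, and finite-state if $Y$ is. It remains to prove that its image $Y_r$ is $F$-rigid.

Let $g$ be an $F$-reduction of $Y$, given by Lemma~\ref{lem:compact}(1), and put $g^k(w)=f^k(w,g(w))$. These maps belong to $\End_F(Y)$. On $Y$ they satisfy $g^0=\mathrm{id}$, $g^r=g$, and $g^{k-1}(w)\equiv_{\up{i_k}}g^k(w)$. We claim that for each $k$ there is an $F$-map $\beta_k$ with
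\[
\beta_k(Y)\subseteq Y_k\qquad\text{and}\qquad \beta_kg^k=\mathrm{id}\text{ on }Y_k .
\]
Take $\beta_0=\mathrm{id}$. For $k\ge1$, the map $\alpha=\rho_k\beta_{k-1}g^k$ sends $Y_k$ into $Y_k$. For $w\in Y_k\subseteq Y_{k-1}$, property \eqref{eq:local} gives
\[
\alpha(w)\equiv_{\up{i_k}}\beta_{k-1}g^k(w)\equiv_{\up{i_k}}\beta_{k-1}g^{k-1}(w)=w .
\]
So $\alpha$ acts on $Y_k$ as an $\up{i_k}$-map. As $Y_k$ is $\up{i_k}$-rigid, $\alpha$ has an inverse $\alpha'$ on $Y_k$ by Lemma~\ref{lem:compact}(2). Then $\beta_k=\alpha'\rho_k\beta_{k-1}$ satisfies the claim.

Now let $\eta\in\End_F(Y_r)$, and suppose $\eta(w)=\eta(w')$ with $w,w'\in Y_r$. The map $g\eta\beta_r$ belongs to $\End_F(g(Y))$, so it is injective on $g(Y)$. It sends $g(w)$ to $g\eta(w)$ and $g(w')$ to $g\eta(w')$. Hence $g(w)=g(w')$, and applying $\beta_r$ gives $w=w'$. Thus $Y_r$ is $F$-rigid.

\subsection{Principal Up-Sets}

Let $F=\up i$, and let $F'$ be the up-set $F\setminus\{i\}$. Let $V$ be the alphabet of $i$-views. The signal $p$ induces a map on $V$, also written $p$, that ignores the action of $i$.

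\paragraph{Step 1: the agents above $i$ need bounded memory.}
We show that there is a bound $m_1$ with the following property. For every $h\in\End_F(Y)$, there is $h'\in\End_F(Y)$ with $h'_i=h_i$ whose components in $F'$ are $m_1$-bounded over $\view_i$.

Take the alphabet $\widetilde\Gamma=\Gamma\times A$, on which agent $j$ observes $\view_j$. Write a word over $\widetilde\Gamma\times A$ as $(w,b)$, and let $w[b]$ be $w$ with its actions replaced by $b$. Define the arena
\[
\widetilde Y=\{(w,b)\mid w\in Y,\ w[b]\in Y,\ w[b]\equiv_{F'}h(w)\}.
\]
The $i$-view of $w$ is a signal for $F'$, and $\widetilde Y$ is $(m^2+1)$-bounded over it. Indeed, this signal determines both the outputs of $h_i$ and the word $p(w)=p(w[b])$, so two copies of the machine for $Y$ and a rejecting sink suffice. The bound does not depend on $h$.

Applying the handovers of $Y$ to $w[b]$ and $w[b']$ shows that $\widetilde Y$ is $r$-connected on $F'$. Replacing each $b_j$, $j\in F'$, by the actions of $j$ in $h(w)$ is a blind map in $\End_{F'}(\widetilde Y)$. By induction and Lemma~\ref{lem:blind}, there is a bounded blind map $s\in\End_{F'}(\widetilde Y)$.

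For $j\in F'$, let $h'_j$ simulate $s_j$, supplying the outputs of $h_i$ for $b_i$ and the actions in $w$ for the $b_l$ with $l\notin F$. The outputs of $h_i$ can be built into the tables, so no more states are needed. For $w\in Y$, let $b$ be the actions of $h(w)$. Then $(w,b)\in\widetilde Y$, so $s(w,b)=(w,b')\in\widetilde Y$ and $h'(w)=w[b']\in Y$.

\paragraph{Step 2: the feasible sets of views form a regular tree language.}
Call $X\subseteq V^*$ \emph{feasible} if $\view_i(h(Y))\subseteq X$ for some $h\in\End_F(Y)$. Let $Q_Y$ and $\delta_z$ be the states and tables of the machine for $Y$, and put $\theta(u)=\delta_{p(u)}$ for $u\in V^+$. The labelling $\theta$ is $1$-bounded over $p$, and constant in the finite-state case. Let $Q$ be a set of $m_1$ states, one of them initial.

For $X$ containing $\varepsilon$, consider the following safety game. Its positions are pairs $(u,Z)$ with $u\in V^*$ and $Z\subseteq Q_Y\times Q^{F'}\times Q_Y$. It starts with $u=\varepsilon$ and with the single triple of initial states. In each round, Spoiler picks $x\in V$. Duplicator picks an action $b\in A_i$ and, for each $j\in F'$, a table on $Q$ that reads a $j$-view and outputs an action of $j$. Let $x'$ be $x$ with $b$ as the action of $i$.

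For each triple in $Z$ and each letter $y$ with $\view_i(y)=x$, Duplicator's choices rewrite $y$ to a letter $y'$ and update the middle component. The table $\theta(ux')$ updates the first component on $y$ and the third on $y'$. Let $Z'$ be the set of updated triples for which the first of these two transitions accepts. Duplicator loses if in some case the first transition accepts and the second rejects, or if $Z'\ne\emptyset$ and $ux'\notin X$. Otherwise the game continues from $(ux',Z')$.

A strategy of Duplicator is a function of Spoiler's sequence $v\in V^+$. It therefore describes an $F$-map $h$ whose components in $F'$ are $m_1$-bounded over $\view_i$, and every such map arises in this way. By induction on $v$, the set $Z$ records the states reached on $w$ and $h(w)$ for all $w\in Y$ with view $v$, and $u$ is the common $i$-view of these words $h(w)$. The tables used are the right ones, since $p(u)=p(v)$. So the strategy wins iff $h(Y)\subseteq Y$ and $\view_i(h(Y))\subseteq X$. By Step~1, Duplicator wins iff $X$ is feasible.

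This game is the acceptance game of an alternating safety automaton on the tree $(\theta,X)$. Its states hold $Z$ and the choices of the current round. Hence feasibility is a regular property of $(\theta,X)$. By complementation and projection, so is being minimal, for inclusion, among the feasible sets.

\paragraph{Step 3: choosing a minimal set.}
The maps that witness the feasibility of a given set form a closed subset of $\End_F(Y)$. By compactness, the intersection of a chain of feasible sets is feasible, so a minimal feasible set exists. By Lemma~\ref{lem:select}, there is one, say $X$, that is bounded over $p$.

In the game for this $X$, the component $u$ matters only through $p(u)$ and the state of the machine for $X$. Replace $u$ by these two data, and take a positional winning strategy. It describes a map $h\in\End_F(Y)$ that is bounded over $p$: each agent in $F$ sees the $i$-view and stores $Z$ and the state for $X$, and each agent in $F'$ also stores its own state in $Q$. In the finite-state case, $X$ is finite-state and $p(u)$ can be dropped, so $h$ is finite-state. By minimality, $\view_i(h(Y))=X$.

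\paragraph{Step 4: reducing the agents above $i$.}
Let $Y'=\{w\in Y\mid\view_i(w)\in X\}$. This is a bounded arena containing $h(Y)$. It is $r$-connected on $F'$, because handovers for up-sets contained in $F'$ preserve $i$-views. By induction it has an $F'$-reduction $\rho$ that is bounded over $p$, and finite-state in the finite-state case. Put $Y''=\rho(Y')$. Then $\view_i(Y'')=X$.

We show that $Y''$ is $F$-rigid. A map $\alpha\in\End_F(Y'')$ induces a length-preserving map $\bar\alpha:X\to X$ on $i$-views. The map $\alpha\rho h\in\End_F(Y)$ shows that $\bar\alpha(X)$ is feasible, so $\bar\alpha(X)=X$. Thus $\bar\alpha$ permutes the words of each length in $X$. Let $\eta$ be a limit point of the maps $\alpha^{k!}$. It sends $Y''$ into itself and fixes its $i$-views, so it acts on $Y''$ as an $F'$-map. As $Y''$ is $F'$-rigid, $\eta$ is injective on $Y''$. On the words of any given length, $\eta$ equals a positive power of $\alpha$. Hence $\alpha$ is injective on $Y''$.

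Finally, $\rho h$ sends $Y$ into $Y''$, and sends $Y''$ onto itself by rigidity. So $\rho h(Y)=Y''$, and $\rho h$ is the required $F$-reduction. \qed

\section{Reduction from Turing Machines (Proof of Proposition~\ref{prop:lower})}\label{app:lower}

Let $F$ be an up-set with no conservative handover. It is nonempty, and we number its agents $1,\dots,d$.

\paragraph{Configurations.}
Give $T$ an extra tape that records each transition taken \cite{Ben73}. Then each configuration has at most one successor and at most one predecessor, and the initial one has no predecessor. Halting configurations have no successor, and we assume that the initial one is not halting. Encode the configurations that fit in $N$ cells by words of length $N$, with one track per tape and with blanks as padding. The step relation $c\vdash c'$ on words of equal length is recognized by a finite automaton.

Let $R$ be the set of encodings reachable from an encoding of the initial configuration. If $c\vdash c'$, then $c\in R$ iff $c'\in R$. If $T$ halts, $R$ consists of finitely many words and their paddings, so it is regular.

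\paragraph{The model.}
In the preliminary phase, the environment chooses $k\in\{0,\dots,d\}$ and generates a pair $c\vdash c'$ letter by letter. The \emph{tag} of agent $i\in F$ is $c'$ if $i\le k$, and $c$ otherwise. Each agent $j$ observes the tags of the agents $i\in F$ with $i\preceq j$. The ordinary phase can start only when a valid pair is complete. The environment remembers which tags are initial and which are accepting.

In the ordinary phase, the environment generates any pair $w\equiv_Fw'$ of words of $W$ and emits their common labels. Let $a,a'$ be their actions in the current round. The \emph{offer} to agent $i$ is
\begin{itemize}
\item $a_i$, if $i\notin F$ or its tag is initial;
\item $a'_i$, if its tag is accepting;
\item $(a_i,a'_i)$ otherwise.
\end{itemize}
Agent $j$ observes the offers to all agents $i\preceq j$. Its enabled moves are those that occur in its own offer. This is a finite model, computable from $T$.

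\paragraph{If $T$ does not accept.}
Let an agent $i\in F$ play $a_i$ if its tag is in $R$, and $a'_i$ otherwise. This action is part of its offer, since $R$ contains the initial encodings and no accepting one. Agents outside $F$ play $a_i=a'_i$. Either all tags are in $R$ or none is, so the trace is $w$ or $w'$, and the profile wins. If $T$ halts, $R$ is regular and the profile is finite-state.

\paragraph{If $T$ accepts.}
Suppose there is a winning profile. Take an accepting computation $c_0\vdash\dots\vdash c_m$ of some fixed width. For each of its steps in turn, let $k$ run from $0$ to $d$. This gives a sequence of assignments of tags that leads from ``all $c_0$'' to ``all $c_m$'' and changes one tag at a time.

After each assignment, the profile acts in the ordinary phase as a mixer. We obtain mixers $f^0,\dots,f^r$ that send pairs $w\equiv_Fw'$ in $W$ into $W$ and choose moves conservatively. The tag of $i$ is seen only by the agents in $\up i$. So $f^{l-1}(w,w')\equiv_{\up{i_l}}f^l(w,w')$, where $i_l\in F$ is the agent whose tag changes.

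Under the first assignment the agents see only $w$, and under the last they see only $w'$. Hence $f^0(w,w')=e(w)$ and $f^r(w,w')=e'(w')$ for adjustments $e,e'$. Taking $w'=w$ shows that $e(w)\equiv_Fe'(w)$ for all $w\in W$. Without claims, $e$ and $e'$ are the identity and we already have a conservative handover.

In general, since $W$ is reduced, $e$ and $e'$ have inverses on $W$ that are adjustments, by Lemma~\ref{lem:compact}(2). Let $u=(e')^{-1}e$. By \eqref{eq:local}, $u(w')\equiv_F(e')^{-1}e'(w')=w'$. Therefore the mixers
\[
(w,w')\ \longmapsto\ e^{-1}\big(f^l(w,u(w'))\big),\qquad l=0,\dots,r,
\]
send pairs $w\equiv_Fw'$ in $W$ into $W$. The first returns $w$, and the last returns $e^{-1}e'u(w')=w'$. Consecutive results are related by $\equiv_{\up{i_l}}$, by \eqref{eq:local}, and adjustments change no move. This is a conservative handover for $F$, a contradiction. \qed

\section{Deciding Connectedness (Proof of Proposition~\ref{prop:meta})}\label{app:meta}

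We use Lemma~\ref{lem:conn}. A conservative handover for $R^*$ restricts to one for words of length one. Conversely, one for words of length one can be applied letter by letter. There are finitely many mixers on words of length one, so the question is one of reachability in a finite graph.

For undecidability, take two incomparable agents and a regular relation $\to$ on words of equal length over an alphabet $D$. The labels are the pairs in $D\times D$ and a symbol $\#$. The actions are the elements of $D\cup\{0,1\}$. Let $W$ be the prefix closure of the following traces. The labels spell a pair of words $(x,y)$, while agent $1$ plays $x$ and agent $2$ plays $y$. Then comes a last label $\#$, at which the agents play bits $b_1,b_2$, with $b_1\le b_2$ if $x\to y$, and $b_2\le b_1$ if $y\to x$. Two words of $W$ with the same labels differ only in these bits. The only up-set to consider is $\{1,2\}$. We claim that $W$ is connected iff the paths of $\to$ have bounded length.

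Suppose they have length at most $H$. Let the \emph{height} of a word be the length of a longest path from it. For $|k_1-k_2|\le1$, let agent $i$ play the maximum of its two bits if its word has height less than $k_i$, and its bit from $w$ otherwise. Height decreases along $\to$, so if the agent holding the source of an edge plays the maximum, so does the other. Hence this mixer maps into $W$. Raising $k_1$ and $k_2$ alternately from $0$ to $H+1$ leads from $w$ to the bitwise maximum. The symmetric sequence, reversed, leads on to $w'$.

Conversely, take a handover of length $r$ and a path $x_0\to\dots\to x_m$ with $m\ge1$. Give the words of even index to agent $1$ and the others to agent $2$. For each edge of the path, take $w$ with both bits $0$ and $w'$ with both bits $1$. Each mixer then assigns a bit to each $x_l$, and these bits are nondecreasing in $l$. They are all $0$ at the start of the handover and all $1$ at its end. Two nondecreasing bit sequences differ on an interval, and one step changes only indices of one parity. So each step changes at most one bit, and $r\ge m+1$.

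Finally, given a finite set of Wang tiles, let the words be the horizontally correct rows with one marked position. Put $x\to y$ if $y$ fits on top of $x$ and its mark is one position further to the right. Paths have unbounded length iff arbitrarily large squares can be tiled, that is, iff the plane can be tiled. This is undecidable \cite{Ber66}. \qed

\end{document}
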